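\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\rot}{{\rm rot}\,}
\newcommand{\ep}{\varepsilon}

\title{Optimal time decay for solutions to the Stokes equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal large time bounds of the norms $\|v(\cdot,t)\|_p$, $1\le p\le\infty$, for the Stokes system with a divergence free drift bounded by $c_d/(|x|+\sqrt t)$. For every $c_d$, the worst possible behaviour is exactly a power of $t$, and the decay exponent of the energy is of order $1/(1+c_d)$. This improves the logarithmic estimates of Schonbek and Seregin. The decay required in their approach to Type I singularities holds for all such drifts if and only if $c_d$ is below a finite threshold.
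\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{system}
\partial_tv-u\cdot\nabla v-\Delta v-\nabla q=-\dv F,\qquad \dv v=0
\end{equation}
in $Q_+=\R^3\times]0,\infty[$, with
\begin{equation}\label{data}
v(\cdot,0)=0.
\end{equation}
The tensor $F\in C_0^\infty(Q_+)$ is skew symmetric, the drift $u$ is smooth, bounded and divergence free, and $v$ is the unique energy solution. We assume that
\begin{equation}\label{drift}
|u(x,t)|\le\frac{c_d}{|x|+\sqrt t}
\end{equation}
in $Q_+$, where $c_d$ may be large. Schonbek and Seregin \cite[Theorem 1.2]{SS} proved that, for every $m$,
$$\|v(\cdot,t)\|_1\le \frac{C_mt^{3/4}}{\ln^m(t+e)},\qquad \|v(\cdot,t)\|_2\le\frac{C_m}{\ln^m(t+e)}.$$
Our first two results give the optimal form of these estimates.

\begin{theorem}\label{main}
For every $c_d>0$, there is a number $\alpha=\alpha(c_d)\in]0,5/4[$ with the following properties.

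{\rm (i)} If $u$ satisfies \eqref{drift}, then
\begin{equation}\label{upper}
|v(x,t)|\le\frac{Ct^{\frac54-\alpha}}{(|x|+\sqrt t)^4},\qquad \|v(\cdot,t)\|_p\le Ct^{\frac3{2p}-\frac34-\alpha}
\end{equation}
for all $x$, $t>0$ and $1\le p\le\infty$, with $C$ depending only on $c_d$ and $F$.

{\rm (ii)} There are $F$, $c>0$ and a drift satisfying \eqref{drift}, with bounded derivatives of all orders, such that
\begin{equation}\label{lower}
\|v(\cdot,t)\|_p\ge ct^{\frac3{2p}-\frac34-\alpha}
\end{equation}
for all $t\ge1$ and $1\le p\le\infty$.
\end{theorem}

\begin{theorem}\label{size}
There is an absolute constant $\kappa$ such that
$$\frac1{1+\sqrt{1+4c_d^2}}\le\alpha(c_d)\le\frac\kappa{c_d}$$
for all $c_d>0$, and $c_d/\kappa\le\frac54-\alpha(c_d)\le\kappa c_d$ for $c_d\le1$.
\end{theorem}

The problem comes from the regularity theory of the Navier--Stokes equations. A singularity of a solution bounded by $c_d/(|x|+\sqrt{-t})$ generates a nontrivial mild bounded ancient solution, see \cite{SerSve}. After time reversal, the latter is a drift obeying \eqref{drift}. It is shown in \cite{SS} that no such singularity exists provided that, for all $F$,
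\begin{equation}\label{pairing}
\int_{\R^3}u(x,T)\cdot v(x,T)\,dx\to0\qquad\mbox{as }T\to\infty.
\end{equation}
Property \eqref{pairing} is verified there under two smallness conditions on $c_d$. The full picture is as follows.

\begin{theorem}\label{threshold}
There is a number $c_{\rm cr}$, $\sqrt2\le c_{\rm cr}<\infty$, such that \eqref{pairing} holds for all $F$ and all drifts obeying \eqref{drift} if and only if $c_d<c_{\rm cr}$. The latter is equivalent to $\alpha(c_d)>1/4$.
\end{theorem}

The drifts that violate \eqref{pairing} have bounded derivatives of all orders, as is assumed in \cite{SS}. We do not claim that they solve the backward Navier--Stokes equations, and we do not settle the problem of Type I singularities. Theorem \ref{threshold} says that, for large $c_d$, a proof of \eqref{pairing} has to use more than \eqref{drift}. We also obtain no closed formula for $\alpha(c_d)$ or $c_{\rm cr}$.

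The last result shows exactly how fast $c_d$ may grow in time before decay is lost.

\begin{theorem}\label{growing}
There are absolute constants $c_0\ge2$ and $\kappa$ with the following property. Let $c_d(t)\ge c_0$ be a nondecreasing function and
$$I(t)=\int_1^t\frac{ds}{s\,c_d(s)}.$$
If \eqref{drift} holds with $c_d=c_d(t)$, then $\|v(\cdot,t)\|_2\le Ce^{-I(t)/3}$ for $t\ge1$. For one such drift and some $F$, we have $\|v(\cdot,t)\|_2\ge ce^{-\kappa I(t)}$ for $t\ge1$. Thus the energy of every solution tends to zero if and only if $I(\infty)=\infty$.
\end{theorem}

For scalar equations, Nash's estimate \cite{Nash} does not depend on a divergence free drift, see \cite{SSSZ}. The slow decay found here is therefore an effect of the pressure. For perturbations of small scale invariant flows, decay of the energy is proved in \cite{KPS}, and algebraic rates in \cite{HS}. Regularity for the Stokes system with large critical drifts is studied in \cite{BS,CT}, and the creation of small scales in the inviscid system in \cite{KW}.

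The proof in \cite{SS} relies on Fourier splitting \cite{Sch}, which we do not use. Our proof of Theorem \ref{main} is modelled on the theory of the joint spectral radius \cite{RS}: an irreducible family of matrices grows at a purely exponential rate and has extremal trajectories \cite{Bar,Els}. The lower bound of $\alpha$ uses the $\dot H^{-1}$-norm, as do \cite[Theorem 1.4]{SS} and \cite{GW}. The upper bound comes from an axially symmetric example, written in the five-dimensional form familiar from \cite{KNSS}.

\section{Time Decay of $L_1$-Norm}

In this section and the next, constants may depend on $c_d$ and $F$, but not on the drift. Let $\Gamma$ be the heat kernel, $\mathbb P$ the Leray projector, and $K(\cdot,t)$ the kernel of $e^{t\Delta}\mathbb P\,\dv$, where $(\dv H)_i=H_{ij,j}$. We use the classical bounds \cite{Sol}
\begin{equation}\label{kernel}
|\partial_t^k\nabla^lK(x,t)|\le c_{kl}(|x|+\sqrt t)^{-4-l-2k}.
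\end{equation}

Let $\U$ be the set of all measurable divergence free fields obeying \eqref{drift}. It is invariant under $O(3)$, under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, and under switching from one of its elements to another at any moment of time.

Given $u\in\U$, $s>0$ and a tensor $H_0\in L_1(\R^3)$, we define $v$ and $H$ for $t>s$ by
\begin{gather}
v(t)=K(t-s)*H_0+\int_s^tK(t-\tau)*(v\otimes u)\,d\tau,\label{mild}\\
H(t)=e^{(t-s)\Delta}H_0+\int_s^te^{(t-\tau)\Delta}(v\otimes u)\,d\tau.\label{potential}
\end{gather}
Then $v=\mathbb P\,\dv H$. We call $v$ the velocity of $H$ and write $H(t)=S_u(t,s)H_0$. These operators form an evolution family on $L_1$, and Duhamel's formula reads
\begin{equation}\label{duhamel}
S_{\tilde u}(t,s)H_0=S_u(t,s)H_0+\int_s^tS_{\tilde u}(t,\tau)\big[v\otimes(\tilde u-u)\big]d\tau.
\end{equation}
The solution to \eqref{system}, \eqref{data} is the velocity of $-\int_0^tS_u(t,s)F(s)\,ds$. The following routine estimates are proved in Appendix I.

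\begin{lemma}\label{local}
Let $s=1$, $\|H_0\|_1\le1$, $\|G_1\|_\infty\le1$ and $G(t)=S_u(4,t)^*G_1$. For $1<t\le4$,
$$\|H(t)\|_1+\sqrt{t-1}\,\|v(t)\|_1+\|G(t)\|_\infty\le C,$$
and $C$ is absolute if $c_d\le1$. There is an absolute $m$ such that, for $0<\eta<1$, $t,t'\in[1+\eta,4]$ and $p=1,\infty$,
$$\|v(t)\|_p\le C\eta^{-m},\qquad\|v(\cdot+y,t')-v(\cdot,t)\|_p\le C\eta^{-m}(|y|+|t-t'|)^{\frac14}.$$
The last bound also holds for $G$, with $p=\infty$ and $t,t'\in[1,4-\eta]$.
\end{lemma}

Put
$$\Phi(T)=\sup_{u\in\U}\|S_u(T,1)\|_{L_1\to L_1}.$$
The dilation $D_\lambda H=\lambda^3H(\lambda\,\cdot)$ is an isometry of $L_1$. Hence $\|S_u(t,s)\|\le\Phi(t/s)$ and $\Phi(TT')\le\Phi(T)\Phi(T')$. By Fekete's lemma,
\begin{equation}\label{delta}
\delta:=\lim_{T\to\infty}\frac{\ln\Phi(T)}{\ln T}=\inf_{T>1}\frac{\ln\Phi(T)}{\ln T}.
\end{equation}
We define $\alpha(c_d)=\frac54-\delta$. The aim of this section is the following statement.

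\begin{pro}\label{exact}
We have $T^\delta\le\Phi(T)\le CT^\delta$ for all $T\ge1$.
\end{pro}

Three lemmas are needed. We write $Jx=(-x_2,x_1,0)$ and $x'=(x_1,x_2,0)$.

\begin{lemma}\label{positive}
We have $\delta\ge c\min\{c_d,1\}$ with an absolute $c>0$.
\end{lemma}

\textsc{Proof.} Fix a nonzero radial $\zeta\in C_0^\infty(\R^3)$, $\zeta\ge0$, and let $U=\rot(x_3\zeta Jx)$. Since $K(x,t)J=-\Gamma Jx/(2t)$, averaging over the polar angle and integrating by parts give
$$\int K(x,1)J\otimes U\,dx=c_1J,\qquad c_1=\frac18\int\zeta x_3^2|x'|^2\Gamma(x,1)\,dx>0.$$
Take $u=\ep t^{-1/2}U(x/\sqrt t)$, which lies in $\U$ for $\ep\le cc_d$, and $H(1)=\Gamma(\cdot,1)J$. The drift is invariant under rotations about the $x_3$-axis and reflections in planes containing this axis. The data are invariant under the former and change sign under the latter. Therefore $\int H\,dx=\mu(t)J$, where $\mu(1)=1$ and $\mu'J=\int v\otimes u\,dx$. By \eqref{mild},
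$$v(x,t)-\mu(t)K(x,t)J=\int_1^t\!\!\int\big(K(x-y,t-s)-K(x,t)\big)(v\otimes u)(y,s)\,dyds.$$
Here $|y|\le c\sqrt s$, so the difference of the kernels has $L_1$-norm at most $c\sqrt{s/t}/\sqrt{t-s}$. For $b(t)=\sqrt t\,\|v(t)-\mu(t)K(t)J\|_1$, we find
$$b(t)\le c\ep\int_1^t\frac{|\mu(s)|+b(s)}{\sqrt{s(t-s)}}\,ds.$$
If $\ep$ is small, then $b(t)\le c\ep\max_{[1,t]}|\mu|$, and so
$$t\mu'(t)\ge\ep\big(c_1\mu(t)-c\ep\max_{[1,t]}|\mu|\big).$$
By a continuity argument, $\mu$ increases and $\Phi(t)\ge\mu(t)\ge t^{c_1\ep/2}$. $\Box$

\begin{lemma}\label{limits}
Let $T_n\to\infty$ and $M_n\ge1$. Suppose that $\Phi(t)\le M_nt^\delta$ for $1\le t\le T_n$ and that $\Phi(T_n)\ge cM_nT_n^\delta$, with $c>0$ independent of $n$. Then the following holds along a subsequence.

{\rm (a)} There are $t_n\le T_n$ with $t_n\to\infty$, $u_n\in\U$, and $G^1_n$ with $\|G^1_n\|_\infty\le1$, such that the tensors $G_n=M_n^{-1}t_n^{-\delta}S_{u_n}(t_n,1)^*G_n^1$ are uniformly bounded and converge locally uniformly to some $G\ne0$.

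{\rm (b)} There are $s_n\in[4,T_n]$, $u'_n\in\U$, and $H_n$ with $\|H_n\|_1\le1$, such that the velocities $f_n$ of $\widehat H_n=M_n^{-1}s_n^{-\delta}D_{\sqrt{s_n}}S_{u_n'}(s_n,1)H_n$ are bounded in $L_1\cap L_\infty$ and converge locally uniformly to some $f\neq0$.
\end{lemma}

\textsc{Proof.} Choose $u$ and $H_0$ with $\|H_0\|_1=1$ and $\|H(T_n)\|_1\ge\frac c2M_nT_n^\delta$, where $H(t)=S_u(t,1)H_0$.

(a) By \eqref{duhamel},
$$H(T_n)=e^{(T_n-1)\Delta}H_0+\int_1^{T_n}S_u(T_n,s)Y(s)\,ds,$$
where $Y(s)=(K(s-1)*H_0)\otimes u(s)$. We have $\|Y(s)\|_1\le C/\sqrt{s(s-1)}$. Outside the ball $B(L\sqrt s)$, the same bound holds with the extra factor $1/L$. Moreover, $\|S_u(T_n,s)\|\le M_n(T_n/s)^\delta$ and $\delta>0$. Hence we can fix $L$ such that, for large $n$, the first term and the regions $s>L$ and $|x|>L\sqrt s$ contribute at most $\frac c4M_nT_n^\delta$ in total.

It follows that, for some $s\le L$, the operator $S_u(T_n,s)$ multiplies the norm of a tensor supported in $B(L\sqrt s)$ by at least $c'M_nT_n^\delta$. We rescale $s$ to $1$ and put $t_n=T_n/s$. By duality, $\sup_{B(L)}|G_n|\ge c'$ for a suitable $G_n^1$. Finally, $G_n$ is the image under $S_{u_n}(4,1)^*$ of a tensor bounded by $1$. So the sequence is bounded and equicontinuous by Lemma \ref{local}.

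(b) By Lemma \ref{local} and scaling, $\|v(s)\|_1\le CM_ns^{\delta-1/2}$ for $4\le s\le T_n$. Then \eqref{potential} gives
$$\|H(T_n)\|_1\le C+\frac CLM_nT_n^\delta+c_d\int_4^{T_n}\|v(s)\|_{L_1(B(L\sqrt s))}\frac{ds}{\sqrt s}.$$
For a large fixed $L$, we thus find $s_n$ with $\|v(s_n)\|_{L_1(B(L\sqrt{s_n}))}\ge c'M_ns_n^{\delta-1/2}$. This means that $\|f_n\|_{L_1(B(L))}\ge c'$. Boundedness and equicontinuity follow from Lemma \ref{local}, applied on $[s_n/4,s_n]$. $\Box$

\medskip
The next lemma provides the irreducibility. Let $f\in L_1\cap L_\infty$ be divergence free and let $G$ be a bounded tensor. For a divergence free $w\in C_0^\infty(\R^3\times]1,4[)$, let $f_w$ solve \eqref{system} with drift $w$, $F=0$ and $f_w(1)=f$. Put
$$\mathcal B_w(f,G)=\int_1^4\!\!\int(f_w\otimes w):e^{(4-t)\Delta}G\,dxdt.$$
If $f$ is the velocity of $H$, then \eqref{potential} gives
\begin{equation}\label{difference}
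\mathcal B_w(f,G)=\int\big(S_w(4,1)H-S_0(4,1)H\big):G\,dx.
\end{equation}
Since $w$ has compact support, $\mathcal B_w$ is continuous under bounded, locally uniform convergence of $f$ and $G$. For $Q\in O(3)$, we write $G^Q(x)=QG(Q^Tx)Q^T$.

\begin{lemma}\label{irreducible}
If $f\neq0$ and $G\ne0$, then $\mathcal B_w(f,G^Q)\ne0$ for some such $w\in\U$ and some $Q\in O(3)$.
\end{lemma}

\textsc{Proof.} Assume the contrary. The function $z\mapsto\mathcal B_{zw}(f,G^Q)$ is entire, because $f_{zw}$ is given by a Volterra series, and it vanishes for small real $z$. So $\mathcal B_w(f,G^Q)=0$ without any restriction on the size of $w$.

Take $w=w_1+\ep w_2$, with $w_1$ supported in $t<2$ and $w_2$ in $t>2$. Differentiating at $\ep=0$, we get
$$\int_2^4\!\!\int(f_{w_1}\otimes w_2):e^{(4-t)\Delta}G^Q\,dxdt=0.$$
Let $h\in\R^3$ and $\chi\in C_0^\infty(]1,2[)$ with $\int\chi=1$. We let $w_1$ tend to $\chi(t)h$ boundedly and locally uniformly. By the energy estimate, $f_{w_1}(t)\to e^{(t-1)\Delta}f(\cdot+h)$ in $L_2$, uniformly for $t\ge2$. As $w_2$ is arbitrary, at $t=3$ we obtain
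$${\rm rot}_x\big[A(x)^T(e^{2\Delta}f)(x+h)\big]=0,\qquad A=e^\Delta G^Q,$$
for all $x$, $h$ and $Q$. The Fourier transform in $h$ gives
$$\rot\big(A^T\widehat f(\xi)\big)+i\xi\times A^T\widehat f(\xi)=0.$$
Replacing $Q$ by $-Q$ replaces $A(x)$ by $A(-x)$, which changes the relative sign of the two terms. Hence $\xi\times A^T\widehat f(\xi)=0$.

Fix $\xi\neq0$ with $\widehat f(\xi)\ne0$. The real or the imaginary part of $\widehat f(\xi)$ is a nonzero vector orthogonal to $\xi$. Varying $Q$, we see that $(e^\Delta G)^Tb$ is parallel to $\xi'$ for every pair of orthogonal unit vectors $b$, $\xi'$. Therefore $e^\Delta G=0$, and so $G=0$. $\Box$

\medskip
Let us record how the two lemmas fit together. Take $G_n$ as in Lemma \ref{limits}(a), and let $f$ be the velocity of a tensor $H\in L_1$. We use the drift $w$ or $0$ on $[1,4]$, followed by the rescaled and rotated $u_n$ on $[4,4t_n]$. Then \eqref{difference} gives
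\begin{equation}\label{glue}
\sup_{u\in\U}\|S_u(4t_n,1)H\|_1\ge\tfrac12M_nt_n^\delta\,\big|\mathcal B_w\big(f,G_n^Q(\cdot/2)\big)\big|.
\end{equation}

\textsc{Proof of Proposition \ref{exact}.} The lower bound is contained in \eqref{delta}. Let $\Psi(T)=\sup_{1\le t\le T}t^{-\delta}\Phi(t)$. We claim that
\begin{equation}\label{super}
\Psi(4TT')\ge c\Psi(T)\Psi(T')\qquad\mbox{for all }T,T'\ge1.
\end{equation}
Otherwise, $\Psi(4T_nT_n')/(\Psi(T_n)\Psi(T_n'))\to0$ along some sequences. Since $\Psi$ is nondecreasing, both $M_n=\Psi(T_n)$ and $M_n'=\Psi(T'_n)$ tend to infinity. Pick a time $t\le T_n$ with $\Phi(t)\ge\frac12M_nt^\delta$. These times tend to infinity, and we apply Lemma \ref{limits}(a) to them. In the same way, we apply Lemma \ref{limits}(b) with $M_n'$.

Let $w$ and $Q$ be given by Lemma \ref{irreducible} for the limits $f$ and $G(\cdot/2)$. Using \eqref{glue} with $H=\widehat H_n$, we find
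$$\Phi(4s_nt_n)\ge cM_nM_n'(s_nt_n)^\delta$$
for large $n$. As $s_nt_n\le T_nT_n'$, this is a contradiction, and \eqref{super} is proved.

If $\Psi(T)\ge2/c$ for some $T$, then \eqref{super} yields $\Psi((4T)^k)\ge2^k$ for all $k$. But $\ln\Psi(T)=o(\ln T)$ by \eqref{delta}. So $\Psi\le2/c$. $\Box$

\section{Proof of Theorem \ref{main}}

We already know that $\alpha<5/4$. The inequality $\alpha>0$ is not used here and will follow in Section 6.

\medskip
\textsc{Proof of} (i). The argument works for every $u\in\U$. By Proposition \ref{exact} and Lemma \ref{local}, the velocity of $S_u(t,s)H_0$ has $L_1$-norm at most $C(t-s)^{-1/2}(t/s)^\delta\|H_0\|_1$. So the solution $v$ and its tensor $H$ satisfy
\begin{equation}\label{L1}
\|H(t)\|_1\le Ct^\delta,\qquad\|v(t)\|_1\le Ct^{\delta-\frac12}.
\end{equation}
Let $W(x,t)=t^\delta(|x|+\sqrt t)^{-4}$ and $A=\sup_{t\le T}|v|/W$. One of the numbers $|x-y|+\sqrt{t-s}$ and $|y|+\sqrt s$ is at least $(|x|+\sqrt t)/2$. Therefore
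\begin{equation}\label{convolution}
\int|K(x-y,t-s)|W(y,s)\,dy\le\frac{cs^\delta}{(|x|+\sqrt t)^4}\Big(\frac1{\sqrt{t-s}}+\frac1{\sqrt s}\Big).
\end{equation}
Since $F$ vanishes for small $t$, \eqref{convolution} shows that the successive approximations for
$$v(t)=\int_0^tK(t-s)*(v\otimes u-F)\,ds$$
converge in the weighted norm. Thus $A<\infty$.

As $|F|\le Ct^{-1/2}W$, the term with $F$ is at most $CW$. We split the other term into three parts, with $L>1$ and $0<\ep<1/2$.

Where $|y|\ge L\sqrt s$, we have $|u|\le c_d/(L\sqrt s)$, and \eqref{convolution} bounds the contribution by $CL^{-1}AW$. The times $s\ge(1-\ep)t$ contribute at most $C\sqrt\ep AW$. In the remaining region, $|K(x-y,t-s)|\le C_{L,\ep}(|x|+\sqrt t)^{-4}$, and \eqref{L1} bounds the contribution by $C_{L,\ep}W$.

Hence $A\le C_{L,\ep}+C(L^{-1}+\sqrt\ep)A$. A suitable choice of $L$ and $\ep$ gives $A\le C$, uniformly in $T$. This is the first bound in \eqref{upper}, and the second follows by integration. $\Box$

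\medskip
\textsc{Proof of} (ii). Define
$$N(H)=\limsup_{t\to\infty}t^{-\delta}\sup_{u\in\U}\|S_u(t,1)H\|_1,\qquad R_uH=4^{-\delta}D_2S_u(4,1)H.$$
By Proposition \ref{exact}, $N$ is a seminorm and $N(H)\le C\|H\|_1$. For fixed $H$, the set $\{R_uH:u\in\U\}$ is precompact in $L_1$. Indeed, the integral term $Y$ in \eqref{potential} satisfies $\|\nabla Y\|_1+\||x|Y\|_1\le C\|H\|_1$ at $t=4$. Take times and drifts realising the upper limit $N(H)$, and pass to a subsequence along which $R_uH$ converges. We obtain
\begin{equation}\label{dynamic}
N(H)\le\sup_{u\in\U}N(R_uH).
\end{equation}

Next, we smooth the drifts. For $u\in\U$ and small $\ep$, let $u^\ep$ be the space-time mollification, of radius $\ep$, of $(1-2\ep)u\,1_{[1+3\ep,4-3\ep]}(t)$. Then $u^\ep\in\U$. There is $\theta>0$ such that
\begin{equation}\label{smoothing}
\|R_{\tilde u}H-R_uH\|_1\le C\ep^\theta\|H\|_1
\end{equation}
whenever $\tilde u\in\U$ coincides with $u^\ep$ for $t\ge1+\ep$. To see this, let $\|H\|_1=1$ and test \eqref{duhamel} with $G_1$, $\|G_1\|_\infty\le1$. The quantity to be estimated is
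$$\int_1^4\!\!\int(\tilde u-u)\cdot G^Tv\,dxdt,\qquad G(t)=S_{\tilde u}(4,t)^*G_1.$$
The two end intervals of length $2\eta\geq8\ep$ contribute at most $C\sqrt\eta$. In between, we move the mollifier onto $G^Tv$, and Lemma \ref{local} gives the bound $C\eta^{-m-1}\ep^{1/4}$. It remains to take for $\eta$ a small power of $\ep$.

Now fix $F$ supported in $t<1/2$ with $\int F\,dxdt\ne0$, and let $u=0$ for $t\le1$. Put $H_k=4^{-k\delta}D_{2^k}H(4^k)$, and let $f_k$ be the velocity of $H_k$. Then $f_0\ne0$. By Proposition \ref{exact}, Lemma \ref{limits}(a) applies with a constant sequence $M_n$. So Lemma \ref{irreducible} and \eqref{glue} show that $N(H_0)>0$. However the drift is continued in $\U$, part (i) gives
$$\|H_k\|_1\le C,\qquad|f_k(x)|\le C(1+|x|)^{-4}.$$

We define $u$ on the intervals $[4^k,4^{k+1}]$, each rescaled to $[1,4]$, by induction. Let $\ep_k=2^{-k}\ep_0$. By \eqref{dynamic}, there is $u_k\in\U$ with $N(R_{u_k}H_k)\ge N(H_k)-\ep_k$. We use the drift
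\begin{equation}\label{pulse}
u_k^{\ep_k}(x,t)+c'\chi\Big(\frac{t-1}{\ep_k}\Big)f_k(x),
\end{equation}
where $\chi\in C_0^\infty(]0,1[)$ and $0\le\chi\le1=\chi(1/2)$. The second term will be needed only for Theorem \ref{threshold}. The two terms have disjoint supports in time, so the sum lies in $\U$ for a small $c'>0$ independent of $k$ and $\ep_0$.

Before the moment $4^k$, the drift vanishes for a rescaled time at least $c\ep_k$. Hence all derivatives of order $l$ of \eqref{pulse} are $O(\ep_k^{-l})$. In the original variables, $u$ is therefore smooth and all its derivatives are bounded.

By \eqref{smoothing}, $N(H_{k+1})\ge N(H_k)-C\ep_k^\theta$. If $\ep_0$ is small, then $N(H_k)\ge N(H_0)/2$ for all $k$, and thus $\|H(4^k)\|_1\ge c4^{k\delta}$. In view of \eqref{L1}, there is $\Lambda>1$ such that $\|H(4^k)\|_1-\|H(t)\|_1\ge t^\delta$ whenever $t\ge1$ and $\Lambda t\le4^k\le4\Lambda t$. Now \eqref{potential}, H\"older's inequality, \eqref{L1} and the monotonicity of the energy give
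$$t^\delta\le\int_t^{4\Lambda t}\|u\|_4\|v\|_1^{\frac12}\|v\|_2^{\frac12}\,ds\le Ct^{\frac58+\frac\delta2}\|v(t)\|_2^{\frac12}.$$
This is \eqref{lower} for $p=2$. The other cases follow by interpolating $L_2$ between $L_p$ and either $L_1$ or $L_\infty$, and using \eqref{upper}. $\Box$

\section{Explicit Decay of $L_2$-Norm}

\begin{pro}\label{energy}
Let $|u(x,t)|\le c_d(t)/|x|$, where $c_d(t)$ is nondecreasing, and let $\alpha_0(t)=1/(1+\sqrt{1+4c_d^2(t)})$. Then, for $t\ge1$,
$$\|v(\cdot,t)\|_2\le C\exp\Big(-\int_1^t\alpha_0(s)\frac{ds}s\Big).$$
\end{pro}

\textsc{Proof.} Let $F=0$ for $t\ge t_0\ge1$. We may assume that $v(t)\ne0$ for $t\ge t_0$. Put $\phi=(-\Delta)^{-1}v$ and
$$X=\|\nabla\phi\|_2,\qquad E=\|v\|_2,\qquad D=\|\nabla v\|_2.$$
Here $X$ is finite, because $v=\mathbb P\,\dv H$ and $H$ solves the heat equation with the right hand side $v\otimes u-F\in L_\infty(0,\infty;L_2)$. For $t\ge t_0$,
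$$EE'=-D^2,\qquad XX'=-E^2-\int(v\otimes u):\nabla\phi\,dx.$$
Since $\int\nabla\phi:\nabla v\,dx=E^2$, we can write $X^2D^2=E^4(1+z^2)$ with $z\ge0$. The integral of $(v\otimes u):\nabla v$ vanishes, so Hardy's inequality gives
$$\Big|\int(v\otimes u):\nabla\phi\,dx\Big|\le2c_dD\,\Big\|\nabla\Big(\phi-\frac{E^2}{D^2}v\Big)\Big\|_2=2c_dE^2z.$$
For $y=-\ln E$ and $\ell=X/E$, it follows that
$$y'=\frac{1+z^2}{\ell^2},\qquad\frac{\ell'}\ell\le\frac{z^2+2c_dz}{\ell^2}\le\frac{y'}{2\alpha_0}.$$
The last step uses $\max_z\,(z^2+2c_dz)/(1+z^2)=1/(2\alpha_0)$.

Let $Z(t)=\ell^2(t_0)\exp\int_{t_0}^t(y'/\alpha_0)\,ds$. Then $Z\ge\ell^2$, and so $Z'=Zy'/\alpha_0\ge2$. Thus $Z(t)\ge ct$. Finally,
$$y(t)-y(t_0)=\int_{t_0}^t\alpha_0\frac{ds}s+\int_{t_0}^t\alpha_0\,d\ln\frac{Z(s)}s.$$
As $\alpha_0$ is positive and nonincreasing, the last integral is bounded from below by the second mean value theorem. $\Box$

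\section{Slowly Decaying Solutions}

In this section, we prove the lower bound in Theorem \ref{growing}. The drift is a differential rotation. With the help of the pressure, it passes the energy of the swirl from one ball to another ball twice as large, losing a fraction $O(1/c_d)$ of it. The process is then repeated.

\medskip
\textsc{Reduction to a scalar equation.} Let $r=|x'|$ and $z=x_3$. A function on $\R^5=\R^4\times\R$ is called invariant if it is unchanged by orthogonal maps of $\R^4$. We identify it with its restriction to $\R^3$, a function of $r$ and $z$. The Laplacian of $\R^5$ acts on such functions as $\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$, and $\Delta(ax_i)=(\Delta_5a)x_i$ for $i=1,2$. Put $\mathcal R=\partial_z^2(-\Delta_5)^{-1}$.

Suppose that $a>0$, $b$ and $g$ are smooth, invariant and rapidly decaying in space, that $g$ has compact support in space, and that
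\begin{equation}\label{scalar}
(\partial_t-\Delta_5)b=g,\qquad\beta=\mathcal Rb,\qquad(\partial_t-\Delta_5)a=\frac{\beta g}a.
\end{equation}
Let $\chi=\Delta_5^{-1}b$, $\pi=\dv(\chi x')$ and
\begin{equation}\label{ansatz}
u=\frac gaJx,\qquad v=aJx+w,\qquad w=\rot\rot(\chi x')=\nabla\pi-bx'.
\end{equation}
The fields $u$ and $v$ are divergence free. Since $\pi_r=r(b-\chi_{zz})$, the horizontal part of $w$ is $\beta x'$. By axial symmetry, $(Jx\cdot\nabla)v=Jv$, and so
$$u\cdot\nabla v=-gx'+\frac{\beta g}aJx.$$
Hence \eqref{system} holds with $F=0$ and $q=(\partial_t-\Delta)\pi$. The field $v$ has finite energy, and $\|v\|_2\ge c\|a\|_{L_2(\R^5)}$ because $w\cdot Jx=0$.

\medskip
\textsc{One cycle.} Let $e\in\R^5$ be the unit vector of the $z$-axis, $B_1=\{|y-e|<1/4\}$ and $B_2=2B_1$. Put $\varphi_1=\exp(-1/(\frac1{16}-|y-e|^2))$ in $B_1$, $\varphi_1=0$ elsewhere, and $\varphi_2(y)=\varphi_1(y/2)$. For $i=1,2$, we write $i'=3-i$. The next two lemmas are proved in Appendix II.

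\begin{lemma}\label{profiles}
There are invariant functions $\gamma_1,\gamma_2$ such that $\gamma_i$ vanishes outside $B_i$, both $\gamma_i/\varphi_i^2$ and $\mathcal R\gamma_{i'}$ are smooth and positive on $\overline B_i$, and the products $\rho_i=\gamma_i\mathcal R\gamma_{i'}$ satisfy $\rho_2(2y)=2^{-5}\rho_1(y)$.
\end{lemma}

Let $h_i=\mathcal R\gamma_i/\mathcal R\gamma_{i'}$ on $\overline B_i$, and fix $h\ge1$ with $|h_i|\le h$.

\begin{lemma}\label{curve}
There are nonnegative $\xi_1,\xi_2\in C_0^\infty(]0,1[)$ and $C_0$ such that the functions
$$P_1=1+2\int_0^s\xi_2\dot\xi_1,\qquad P_2=2\int_0^s\xi_1\dot\xi_2,\qquad I_i=\int_0^s(|\dot\xi_i|+P_i)$$
satisfy $P_2(1)=1$, $P_1+P_2\ge1$, and
$$4h\xi_i^2\le P_i,\qquad\dot\xi_i^2\le C_0P_i,\qquad I_1\le C_0,\qquad I_2\le C_0P_2.$$
\end{lemma}

Put $b^0(y,s)=\xi_1(s)\gamma_1(y)+\xi_2(s)\gamma_2(y)$ and $g^0=\partial_sb^0$. These definitions give
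\begin{equation}\label{inviscid}
2g^0\mathcal Rb^0=\rho_i\,\partial_s(P_i+\xi_i^2h_i)\qquad\mbox{in }B_i.
\end{equation}
Without viscosity, $a^2$ would therefore pass from $\rho_1$ to $\rho_2$ with no loss. We now show that viscosity $\nu$ costs only $O(\nu)$.

\begin{lemma}\label{cycle}
For every $A>0$, there are $\nu_*\le1$, $\sigma\le1/(10\nu_*)$ and $C_1$ with the following property. Let $0<\nu\le\nu_*$. Let $\beta$ be smooth and invariant, with $|\beta-\mathcal Rb^0|\le A\nu$ on $(B_1\cup B_2)\times[0,1]$. Let $a_0$ be a positive invariant Schwartz function with $a_0^2\ge(1+\sigma\nu)\rho_1$. Then the problem
$$\partial_sa-\nu\Delta_5a=\beta g^0/a,\qquad a(\cdot,0)=a_0$$
has a smooth, positive, invariant, rapidly decaying solution on $[0,1]$, and
$$|g^0|/a\le C_1,\qquad a^2(\cdot,1)\ge(1-\sigma\nu)\rho_2,\qquad\int a^2dy\ge\frac18\int\rho_1dy.$$
\end{lemma}

\textsc{Proof.} We construct a subsolution. With $\Lambda$ to be chosen, let $\sigma=4\Lambda C_0$ and $\ep_1=\sigma\nu/2$, and take $\ep_2>0$ so small that $2\ep_2\rho_2\le a_0^2$. Put
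$$p_i=P_i+\ep_i(2-s)-\Lambda\nu I_i,\qquad m_i=p_i+\xi_i^2h_i.$$
Let $\underline a=\sqrt{\rho_im_i}$ in $B_i$ and $\underline a=0$ elsewhere. If $\sigma\nu\le1/10$, then Lemma \ref{curve} gives
\begin{equation}\label{pm}
\tfrac12(P_i+\ep_i)\le p_i\le P_i+2\ep_i,\qquad\tfrac12p_i\le m_i\le\tfrac32p_i.
\end{equation}

In $B_i$, we have $\underline a=\varphi_iW$, where $W>0$ and $|\nabla W|+|\nabla^2W|\le cW$ with an absolute $c$. Near $\partial B_i$, the ratio $\Delta_5\varphi_i/|\nabla\varphi_i|$ tends to $+\infty$. Hence $\Delta_5\underline a\ge-c\,\underline a$. Together with \eqref{inviscid}, \eqref{pm} and $\gamma_i\le c\rho_i$, this gives in $B_i$
\begin{multline*}
2\underline a(\partial_s-\nu\Delta_5)\underline a-2\beta g^0\\
\le\rho_i\Big(C\nu(|\dot\xi_i|+P_i+2\ep_i)-\ep_i-\Lambda\nu(|\dot\xi_i|+P_i)\Big),
\end{multline*}
where $C$ depends only on $A$. Take $\Lambda=C$, and then $\nu_*\le1$ with $2C\nu_*\le1$ and $\sigma\nu_*\le1/10$. The right hand side is now nonpositive. Also, $\underline a(\cdot,0)\le a_0$.

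We solve the equation with its right hand side replaced by $\beta g^0/\max\{a,\underline a\}$ in $B_1\cup B_2$ and by zero elsewhere. By \eqref{pm}, $L=\sup|\beta g^0|/\underline a^2$ is finite. So the new right hand side is bounded and globally Lipschitz in $a$, and a unique bounded solution exists. It is invariant.

On the set where $a<\underline a$, we have $(\partial_s-\nu\Delta_5)(\underline a-a)\le0$. Testing with $(\underline a-a)_+$ shows that $a\ge\underline a$. Consequently, $(\partial_s-\nu\Delta_5)a\ge-La$, and so $a>0$. Thus $a$ solves the original equation and is smooth by parabolic regularity. It decays rapidly, since the right hand side has compact support.

Finally, $|g^0|/\underline a\le c|\dot\xi_i|/\sqrt{p_i}\le C_1$ and $m_2(\cdot,1)\ge1-\sigma\nu$. For every $s$, one of the $P_i$ is at least $1/2$, and then $m_i\ge1/8$. Since $\rho_1$ and $\rho_2$ have the same integral, the last bound follows. $\Box$

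\medskip
\textsc{Iteration.} For the moment, let $\nu_j\le1$ and $\mu_j$ be any positive nonincreasing sequences with $\nu_{j+1}\ge\nu_j/2$ and $\mu_{j+1}\ge\mu_j/2$. Put
$$R_j=2^j\nu_0^{-1/2},\qquad T_j=\nu_jR_j^2,\qquad t_0=1,\qquad t_{j+1}=t_j+T_j.$$
Since $T_0=1$ and $T_{j+1}\ge2T_j$, we have $2t_j\le t_{j+1}\le2T_j$. Let $b_*=0$ for $t\le1$ and
$$b_*(x,t)=\mu_jR_j^{-\frac52}\,b^0\Big(\frac x{R_j},\frac{t-t_j}{T_j}\Big)\qquad\mbox{for }t_j\le t\le t_{j+1}.$$
Take $g=\partial_tb_*$, and define $b$ and $\beta$ by \eqref{scalar}, with $b=0$ for $t\le1$. Then
$$\beta-\mathcal Rb_*=-\int_1^te^{(t-\tau)\Delta_5}\partial_z^2b_*\,d\tau.$$

Let $t\in[t_j,t_{j+1}]$ and $x\in R_j(B_1\cup B_2)$. The intervals $[t_k,t_{k+1}]$ with $k=j-1,j$ contribute at most $c\nu_k\mu_kR_k^{-5/2}$. For $k\le j-2$, the support of $b_*$ is at distance at least $R_j/8$ from $x$. The second derivatives of the heat kernel of $\R^5$ are bounded by $c|x|^{-7}$, so the contribution is at most
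$$c\nu_k\mu_kR_k^{\frac92}R_j^{-7}\le c\,2^{-\frac{j-k}2}\nu_j\mu_jR_j^{-\frac52}.$$
Summing up, we find an absolute constant $A$ such that
\begin{equation}\label{error}
|\beta-\mathcal Rb_*|\le A\nu_j\mu_jR_j^{-\frac52}.
\end{equation}

Take $\nu_*$, $\sigma$, $C_1$ from Lemma \ref{cycle} for this $A$. Put $C_2=10C_1$ and $c_0=\max\{2,C_2/\nu_*\}$. We now specify the sequences:
$$\nu_0=\frac{C_2}{c_d(1)},\qquad\nu_{j+1}=\max\Big\{\frac{\nu_j}2,\frac{C_2}{c_d(t_{j+1})}\Big\},\qquad\mu_{j+1}=e^{-2\sigma\nu_j}\mu_j.$$
They have the required properties, and $\nu_j\le\nu_*$.

To start the process, take $\psi=\psi(|x|^2,t)$ in $C_0^\infty(\R^3\times]0,1[)$, nonzero and nonincreasing in its first argument. Let $F=\psi J$, so that $-\dv F=-2\psi'Jx$. For $t\le1$, we have $u=0$ and $v=aJx$, where $(\partial_t-\Delta_5)a=-2\psi'\ge0$. Hence $a(\cdot,1)>0$.

On $[t_j,t_{j+1}]$, write $a=\mu_jR_j^{-5/2}a_j(x/R_j,(t-t_j)/T_j)$. By \eqref{error}, the last equation of \eqref{scalar} becomes that of Lemma \ref{cycle} with $\nu=\nu_j$. The condition $a_j^2(\cdot,0)\ge(1+\sigma\nu_j)\rho_1$ holds for $j=0$ if $\mu_0$ is small. It passes from $j$ to $j+1$, because $\rho_2(2y)=2^{-5}\rho_1(y)$ and $e^{4\sigma\nu_j}(1-\sigma\nu_j)\ge1+\sigma\nu_{j+1}$.

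We thus obtain $a$ for all times. It is smooth, since $g$ vanishes near each $t_j$, and \eqref{ansatz} gives the solution to \eqref{system}, \eqref{data}. On $[t_j,t_{j+1}]$, the drift is supported in $|x|\le\frac52R_j$, and $|g|/a\le C_1/T_j$. Therefore
$$(|x|+\sqrt t)|u|\le C_2/\nu_j\le c_d(t),$$
and $u$ is bounded, because $\nu_jR_j\ge\nu_0R_0$. On the same interval, $\|v(\cdot,t)\|_2\ge c\mu_j$. Finally, since $t_k\ge2t_{k-1}$,
$$\sum_{k=0}^j\nu_k\le2\nu_0+2C_2\sum_{k=1}^j\frac1{c_d(t_k)}\le2\nu_0+\frac{2C_2}{\ln2}I(t_j).$$
Hence, with the absolute constant $\kappa=4\sigma C_2/\ln2$,
\begin{equation}\label{slow}
\|v(\cdot,t)\|_2\ge ce^{-\kappa I(t)}\qquad\mbox{for }t\ge1.
\end{equation}

\section{Proofs of Theorems \ref{size}--\ref{growing}}

\textsc{Proof of Theorem \ref{size}.} Proposition \ref{energy}, applied to the solution in Theorem \ref{main}(ii), gives $\alpha\ge1/(1+\sqrt{1+4c_d^2})$. In particular, $\alpha>0$. For a constant $c_d\ge c_0$, comparison of \eqref{slow} with \eqref{upper} gives $\alpha\le\kappa/c_d$. Since $\alpha<5/4$, this extends to all $c_d$ after enlarging $\kappa$.

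If $c_d\le1$, then \eqref{potential} and Lemma \ref{local} give $\Phi(4)\le1+cc_d$. So $\delta\le cc_d$ by \eqref{delta}. The opposite bound is Lemma \ref{positive}. $\Box$

\medskip
\textsc{Proof of Theorem \ref{threshold}.} By \eqref{drift} and \eqref{upper}, the integral in \eqref{pairing} is $O(T^{1/4-\alpha})$. So \eqref{pairing} holds if $\alpha>1/4$.

Conversely, take the solution in Theorem \ref{main}(ii) and $\tau_k=4^k(1+\ep_k/2)$. At this moment, the rescaled drift \eqref{pulse} equals $c'f_k$. By Lemma \ref{local}, the rescaled velocity differs from $f_k$ by $o(1)$ in $L_\infty$. Since $\|f_k\|_1\le C$,
$$\int u(x,\tau_k)\cdot v(x,\tau_k)\,dx=c'4^{k(\frac14-\alpha)}\big(\|f_k\|_2^2+o(1)\big).$$
By \eqref{lower}, $\|f_k\|_2\ge c$. Thus \eqref{pairing} fails if $\alpha\le1/4$.

For fixed $T$, \eqref{duhamel} shows that $\Phi(T)$ is continuous in $c_d$. By \eqref{delta}, the function $\alpha(c_d)$ is lower semicontinuous, and it is clearly nonincreasing. Hence the set where $\alpha>1/4$ is an interval $]0,c_{\rm cr}[$. Theorem \ref{size} gives $\sqrt2\le c_{\rm cr}\le4\kappa$. $\Box$

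\medskip
\textsc{Proof of Theorem \ref{growing}.} The upper bound follows from Proposition \ref{energy}, because $1+\sqrt{1+4c_d^2}\le3c_d$ for $c_d\ge2$. The lower bound is \eqref{slow}. $\Box$

\section{Appendix I}

\textsc{Proof of Lemma \ref{local}.} We have $|u|\le c_d$ for $t\ge1$, and $\|K(t)\|_r\le ct^{-2+\frac3{2r}}$ by \eqref{kernel}. So \eqref{mild} is a Volterra equation in $L_1$ with a kernel of size $cc_d/\sqrt{t-\tau}$. Its iterates converge and give the bound of $\|v(t)\|_1$. Then \eqref{potential} gives the bound of $\|H(t)\|_1$ and, by duality, that of $\|G(t)\|_\infty$.

For $t>t_*>1$,
$$v(t)=e^{(t-t_*)\Delta}v(t_*)+\int_{t_*}^tK(t-\tau)*(v\otimes u)\,d\tau.$$
Since $\|K(t)\|_{4/3}\le ct^{-7/8}$, this formula turns an $L_p$-bound into an $L_q$-bound with $1/q=1/p-1/4$, at the cost of a negative power of $t-t_*$. Four such steps lead from $L_1$ to $L_\infty$. The H\"older estimates follow from the same formula and from
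$$\|K(\cdot+y,t+\tau)-K(\cdot,t)\|_1\le c(|y|+\tau)^{\frac14}t^{-\frac34},\qquad0<t\le4,\quad\tau\ge0.$$
Finally, the adjoint of \eqref{duhamel}, with one of the drifts equal to zero, is
$$G(t)=e^{(4-t)\Delta}G_1+\int_t^4K^*(\tau-t)*(Gu)\,d\tau,$$
where $K^*$ is the adjoint kernel. So the same estimate applies to $G$. $\Box$

\section{Appendix II}

\textsc{Proof of Lemma \ref{profiles}.} Away from the origin, the kernel of $\mathcal R$ is
$$k_0(y)=\frac{3(5z^2-|y|^2)}{8\pi^2|y|^7}.$$
If $y,\tilde y\in\overline B_1$, then $2\tilde y-y$ lies in the closed ball of radius $3/4$ centred at $e$. In this ball, the square of the last coordinate is at least $7/16$ of the square of the length. So $k(y,\tilde y)=2^{5/2}k_0(y-2\tilde y)$ is smooth and positive on $\overline B_1\times\overline B_1$.

As in Jentzsch's theorem, there are positive invariant $\psi_1,\psi_2$ and $\lambda_1,\lambda_2>0$ with
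$$\int k(y,\tilde y)(\varphi_1^2\psi_2)(\tilde y)\,d\tilde y=\lambda_2\psi_2(y),\qquad\int k(y,\tilde y)(\varphi_1^2\psi_1)(y)\,dy=\lambda_1\psi_1(\tilde y).$$
Indeed, it suffices to apply Schauder's theorem to the normalised integral operators on the convex set of continuous invariant $\psi\ge0$ with $\int\varphi_1^2\psi=1$. The functions $\psi_i$ are smooth on $\overline B_1$. Integrating the first equation against $\varphi_1^2\psi_1$, we see that $\lambda_1=\lambda_2=:\lambda$.

Put $\gamma_1=\varphi_1^2\psi_1$ and $\gamma_2(2y)=2^{-5/2}(\varphi_1^2\psi_2)(y)$. For $y\in\overline B_1$, we have $\mathcal R\gamma_2(y)=\lambda\psi_2(y)$ and $\mathcal R\gamma_1(2y)=2^{-5/2}\lambda\psi_1(y)$. Thus
$$\rho_1(y)=\lambda(\varphi_1^2\psi_1\psi_2)(y)=2^5\rho_2(2y).\qquad\Box$$

\textsc{Proof of Lemma \ref{curve}.} Fix an integer $n\ge4h^2$. For $k=1,\dots,n$, let $Y_k=\sqrt{k/(4hn)}$ and $X_k=1/(2nY_k)$. Since $k(n+1-k)\ge4h^2$, we have $4hX_k^2\le(n+1-k)/n$. The point $(\xi_1,\xi_2)$ runs in turn around the $n$ rectangles
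$$(0,0)\to(X_k,0)\to(X_k,Y_k)\to(0,Y_k)\to(0,0).$$
It moves smoothly and monotonically along each side and rests at each vertex.

On the $k$th rectangle, $P_2$ changes only along the second side, where $P_2=(k-1+\xi_2/Y_k)/n$. Similarly, $P_1$ changes only along the third side, where $P_1=(n-k+\xi_1/X_k)/n$. On the whole rectangle, we therefore have
$$P_2\ge\frac{k\xi_2}{nY_k}=4hY_k\xi_2,\qquad P_1\ge\frac{(n+1-k)\xi_1}{nX_k}\ge4hX_k\xi_1.$$
This gives $P_i\ge4h\xi_i^2$. It also gives $\dot\xi_i^2\le C_0P_i$, because $\dot\xi^2\le2\|\ddot\xi\|_\infty\xi$ for any nonnegative $\xi\in C_0^\infty(\R)$.

Clearly, $P_2(1)=1$, $P_1+P_2=1+2\xi_1\xi_2\ge1$, and $I_1$ is bounded. Until $\xi_2$ first reaches $Y_1$, we have $\int_0^s|\dot\xi_2|=nY_1P_2$, and afterwards $P_2\ge1/n$. As $P_2$ is nondecreasing, it follows that $I_2\le C_0P_2$. $\Box$

\end{document}
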